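\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\qed}{\hspace*{1em}\hfill$\square$\medskip}
\newenvironment{proof}{\smallbreak\noindent\textbf{Proof.\ }}{\qed}
\newcommand{\thmpf}[1]{\medskip\noindent\textsc{Theorem~\ref{#1}:} \textit{Proof.}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\asp}{\alpha_{\mathrm{SP}}}
\newcommand{\asym}{\alpha_{\mathrm{sym}}}
\newcommand{\abar}{\bar\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Random NAE-SAT, Random Hypergraph 2-Coloring,\\
and Where Survey Propagation Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Survey propagation is now known to give the exact threshold of random $k$-SAT
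for every $k\ge3$. Does it do the same for random not-all-equal $k$-SAT, and for
2-coloring random $k$-uniform hypergraphs? We prove that for $k=3$ and $k=4$ it
does not. At some density strictly below the predicted threshold, every
assignment already violates a linear number of constraints, with high
probability. This confirms a prediction of Gabri\'e, Dani, Semerjian and
Zdeborov\'a.

The usual calculation treats the two values of a variable symmetrically. We show
that allowing biased surveys strictly lowers its answer, and that the lower
answer is still too high: a second level of replica symmetry breaking improves
on every survey distribution. Along the way we bound the thresholds above by
$2.11$ for $k=3$ and by $4.91$ for $k=4$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two random constraint satisfaction problems,
not-all-equal $k$-SAT (NAE-$k$-SAT) and 2-coloring of $k$-uniform hypergraphs.
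Each passes from satisfiability to unsatisfiability as the number of constraints
per variable crosses a threshold, and the survey propagation (SP) method of
statistical physics proposes a value for it. We show that for $k=3$ and $k=4$
the proposed value is too large.

The proof uses interpolation to turn a trial distribution into a bound on the
threshold, and two perturbation arguments to improve the best trial that SP can
offer. The first perturbation needs a few dozen values of explicit functions,
which can be checked with a calculator. The second needs no numerical work.

\subsection{Outlook}

An SP prediction is the zero of a functional, the \emph{complexity}, evaluated
at a solution of a distributional fixed-point equation. We have no closed form
for the solution and do not know that it is unique. The error in the prediction
may also be very small, so refuting it with an explicit better trial looks
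difficult.

We therefore argue about all solutions at once. Any solution of nonpositive
complexity either respects the symmetry between the two values of a variable or
breaks it. In the first case, Jensen's inequality locates the solution well
enough to show that a small bias lowers its complexity. In the second case the
direction of the bias is not determined by the local structure of the instance,
and this always lets a further level of averaging do better.

\subsection{Problem and motivations}

For random $k$-SAT, the SP prediction is due to M\'ezard, Parisi and
Zecchina~\cite{MPZ} and Mertens, M\'ezard and Zecchina~\cite{MMZ}. Ding, Sly and
Sun~\cite{DSS} proved it for large $k$. Achlioptas and Vorobyev~\cite{AV1,AV2}
have now proved it for every $k\ge3$, showing that the threshold is the optimum
of a variational problem over distributions of surveys. In particular, further
levels of replica symmetry breaking do not move the $k$-SAT threshold, which
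answers a question of Panchenko~\cite{Pan}.

NAE-SAT and hypergraph 2-coloring are more symmetric than $k$-SAT and have
usually been the easier problems. Achlioptas and Moore~\cite{AM} found their
thresholds to within an additive constant. Coja-Oghlan and
Panagiotou~\cite{CP} matched the prediction for NAE-$k$-SAT up to an error that
vanishes as $k\to\infty$, and Ding, Sly and Sun~\cite{DSSnae} proved the exact
prediction for regular instances with large $k$. Zakharov~\cite{Zak} recently
showed that the limiting thresholds exist. Less is known for small $k$. For
NAE-3-SAT, the best explicit bounds we know of are $1.514$ and $2.215$, due to
Achlioptas, Chtcherba, Istrate and Moore~\cite{ACIM}.

The SP calculation for hypergraph 2-coloring goes back to Castellani, Napolano,
Ricci-Tersenghi and Zecchina~\cite{CNRZ}. Gabri\'e, Dani, Semerjian and
Zdeborov\'a~\cite{GDSZ} revisited it with the non-rigorous stability analysis
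introduced in~\cite{MR}. They found the solution unstable for two values of $k$,
and drew the following conclusion.

\begin{conjecture}[\cite{GDSZ}]\label{conj}
For $k=3$ and $k=4$, the 2-colorability threshold of random $k$-uniform
hypergraphs is not the value given by survey propagation.
\end{conjecture}

We prove this conjecture and its counterpart for NAE-SAT. We also show that the
prediction cannot be repaired by optimizing over all survey distributions, as is
done for $k$-SAT in~\cite{AV2}.

\section{Notation and model}

Fix $k\ge3$. An instance of density $\alpha$ has $n$ variables with values
$\pm1$, and $\lfloor\alpha n\rfloor$ independent constraints, each on a
uniformly random set of $k$ variables. In NAE-SAT each position of each
constraint carries an independent fair sign. In hypergraph 2-coloring all signs
are positive. A constraint is violated if its $k$ signed values are all equal.
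Everything below applies to both models. Let $U_n(\alpha)$ be the least number
of constraints violated by an assignment. We write w.h.p.\ for ``with
probability tending to $1$ as $n\to\infty$'', and put
\[
 d=k\alpha,\qquad L(x)=-\ln(1-x).
\]

A \emph{survey} is a pair $w=(a,b)\in[0,1)^2$ with $a+b\le1$. It is the
distribution of a \emph{label}, which is $+$ with probability $a$, $-$ with
probability $b$, and otherwise $*$ (``free''). To \emph{swap} a survey is to
exchange $a$ and $b$. A probability law $\nu$ on surveys is \emph{admissible} if
it is invariant under swapping and $\E L(a)<\infty$. It is \emph{unbiased} if
$a=b$ almost surely, and \emph{biased} otherwise. It is \emph{trivial} if
$a=b=0$ almost surely.

There are two basic experiments, whose \emph{inputs} are independent surveys of
law $\nu$. The \emph{constraint experiment} has $k$ inputs, and its cost is
\[
 Y=Y(w_1,\dots,w_k)=L(a_1\cdots a_k+b_1\cdots b_k).
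\]
The \emph{variable experiment} has $N\sim\Po(d)$ constraints with $k-1$ inputs
each. A constraint with inputs $w_1,\dots,w_{k-1}$ sends the \emph{message}
$(b_1\cdots b_{k-1},\,a_1\cdots a_{k-1})$. Given messages
$(\hat a_i,\hat b_i)$, $i\le N$, put
\[
 P_a=\prod_i(1-\hat a_i),\quad P_b=\prod_i(1-\hat b_i),\quad
 P_*=\prod_i(1-\hat a_i-\hat b_i),\quad Z=P_a+P_b-P_*.
\]
Thus $Z$ is the probability that independent labels drawn from the messages do
not include both $+$ and $-$. The cost and the \emph{output} of the experiment
are
\[
 X=-\ln Z,\qquad w_{\rm out}=\bigl((P_b-P_*)/Z,\ (P_a-P_*)/Z\bigr).
\]
Let $T\nu$ be the law of the output. The SP equation is $T\nu=\nu$, and we call
its admissible solutions \emph{fixed points}. The \emph{complexity} of an
admissible law is
\[
 \Sigma_\alpha(\nu)=(k-1)\alpha\,\E Y-\E X .
\]
Define
\begin{align*}
 \asym(k)&=\inf\{\alpha:\Sigma_\alpha(\nu)<0\text{ for some unbiased }\nu\},\\
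 \asp(k)&=\inf\{\alpha:\Sigma_\alpha(\nu)<0\text{ for some admissible }\nu\}.
\end{align*}
Theorem~\ref{thm:attain} relates these to the usual formulation, in which one
looks for a nontrivial fixed point of complexity zero.

A \emph{two-level law} $\Pi$ is a swap-invariant probability distribution on
laws $\pi$ of surveys, whose mean $\E\pi$ is admissible. In either experiment,
each input now independently draws $\pi$ from $\Pi$, and then a survey from
$\pi$. Let $\E_1$ and $\Var_1$ denote expectation and variance given $N$ and the
laws $\pi$. For $0<\theta<1$ put
\[
 \Sigma_{\alpha,\theta}(\Pi)=\frac1\theta\,\E\ln\E_1e^{-\theta X}
   -\frac{(k-1)\alpha}{\theta}\,\E\ln\E_1e^{-\theta Y}.
\]
If $\pi$ is almost surely a point mass, this equals $\Sigma_\alpha(\E\pi)$.

\section{Summary of results}

Put $\abar_3=2.11$ and $\abar_4=4.91$. Our first result is that biased surveys
improve on the symmetric calculation.

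\begin{theorem}\label{thm:sym}
For $k\in\{3,4\}$, we have $\asp(k)<\asym(k)<\abar_k$.
\end{theorem}

The second is that the improved value is not the threshold either.

\begin{theorem}\label{thm:main}
For $k\in\{3,4\}$ there are $\alpha_0<\asp(k)$ and $\varepsilon>0$ such that,
for every $\alpha\ge\alpha_0$, w.h.p.\ $U_n(\alpha)\ge\varepsilon n$. In
particular, the thresholds of random NAE-$k$-SAT and of random $k$-uniform
hypergraph 2-coloring are strictly smaller than $\asp(k)$.
\end{theorem}

Both follow from the next four statements. The first is an interpolation bound
of a standard kind.

\begin{theorem}\label{thm:interp}
Let $k\ge3$. If $\Sigma_{\alpha,\theta}(\Pi)<0$ for some two-level law $\Pi$ and
$0<\theta<1$, then there is $\varepsilon>0$ such that w.h.p.\
$U_n(\alpha)\ge\varepsilon n$. In particular this holds if
$\Sigma_\alpha(\nu)<0$ for some admissible $\nu$.
\end{theorem}

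The second is proved by compactness.

\begin{theorem}\label{thm:attain}
Let $k\in\{3,4\}$. Then $0<\asp\le\asym<\abar_k$, and
\begin{itemize}
\item[(i)] $\asym$ is the least density at which there is a nontrivial unbiased
fixed point of nonpositive complexity;
\item[(ii)] $\asp$ is the least density at which there is a nontrivial fixed
point of nonpositive complexity.
\end{itemize}
\end{theorem}

The last two are the perturbation arguments.

\begin{theorem}\label{thm:unbiased}
Let $k\in\{3,4\}$ and $\alpha\le\abar_k$. If $\nu$ is a nontrivial unbiased
fixed point with $\Sigma_\alpha(\nu)\le0$, then
$\Sigma_\alpha(\nu')<\Sigma_\alpha(\nu)$ for some admissible $\nu'$.
\end{theorem}

\begin{theorem}\label{thm:biased}
Let $k\ge3$ and $\alpha>0$. If $\nu$ is a biased fixed point, then
$\Sigma_{\alpha,\theta}(\Pi)<\Sigma_\alpha(\nu)$ for some two-level law $\Pi$
and $0<\theta<1$.
\end{theorem}

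For a given law, both complexities are continuous in $\alpha$ (see
Section~\ref{sec:facts}). This makes the deductions short.

\thmpf{thm:sym}
Apply Theorem~\ref{thm:unbiased} to the fixed point given by
Theorem~\ref{thm:attain}(i). The resulting law has negative complexity at
$\asym$, and hence at some smaller density.\qed

\thmpf{thm:main}
Take the fixed point at $\asp$ given by Theorem~\ref{thm:attain}(ii). If it were
unbiased, Theorem~\ref{thm:unbiased} would give a law of negative complexity
below $\asp$, which is impossible. So it is biased. Theorem~\ref{thm:biased}
then gives a two-level law of negative complexity at $\asp$, and hence at some
$\alpha_0<\asp$. Apply Theorem~\ref{thm:interp} at $\alpha_0$, and note that
adding constraints cannot decrease $U_n$.\qed

Theorem~\ref{thm:attain}(ii) uses the computer-assisted $k$-SAT theorem
of~\cite{AV2}, and nothing else does. In particular Conjecture~\ref{conj}, which
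follows from Theorems~\ref{thm:sym}, \ref{thm:interp} and~\ref{thm:attain}(i),
is proved without it.

\section{From negative complexity to violated constraints}

The method is that of Franz and Leone~\cite{FL} and Panchenko and
Talagrand~\cite{PT}. We apply it directly to a minimum, as in~\cite{BGT,AMM}.
Since $U_n$ is concentrated, as is the optimum of random
MAX-SAT~\cite{BFU,CGHS}, it is enough to bound its mean.

\thmpf{thm:interp}
We use Ruelle's cascade~\cite{Rue}. Let $(\zeta_i)$ be a Poisson process on
$\mathbb R$ of intensity $e^{\theta x}dx$. For each $i$ let $(\zeta_{ij})_j$ be
an independent Poisson process of intensity $e^xdx$. Give $\gamma=(i,j)$ the
energy $H_\gamma=\zeta_i+\zeta_{ij}$. As $\theta<1$, the sum
$\sum_ie^{-\zeta_i}$ is a finite positive stable variable. Given $(\zeta_i)$,
the energies form a Poisson process of intensity
$(\sum_ie^{-\zeta_i})e^xdx$. So only finitely many lie below any level, and
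their minimum is integrable.

Shifting the points of a Poisson process of intensity $e^{\theta x}dx$ by
i.i.d.\ bounded amounts $V$ has the same effect, in law, as translating it by
$-\theta^{-1}\ln\E e^{-\theta V}$. Apply this at both levels. If $V_\gamma$ is a
bounded function of i.i.d.\ marks attached to $i$ and i.i.d.\ marks attached to
$(i,j)$, then
\begin{equation}\label{cascade}
 \E\min_\gamma(H_\gamma+V_\gamma)-\E\min_\gamma H_\gamma
 =-\frac1\theta\ln\E_1\bigl(\E_2e^{-V}\bigr)^\theta ,
\end{equation}
where $\E_2$ averages the second mark and $\E_1$ the first.

A \emph{state} is a pair $(\sigma,\gamma)$ with $\sigma\in\{\pm1\}^n$. A
\emph{real position} is a uniformly random variable, signed as in the model, and
its value in a state is read from $\sigma$. An \emph{auxiliary position} draws
$\pi$ from $\Pi$, then a survey $w_i$ from $\pi$ for each $i$, then a label from
$w_i$ for each $(i,j)$. Its value in a state is its label at $\gamma$. A
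constraint consists of $k$ fresh independent positions, and is violated if their
values are all $+$ or all $-$.

For $0\le\tau\le1$, take independently
\begin{itemize}
\item $\Po(\tau\alpha n)$ constraints with $k$ real positions;
\item $\Po((1-\tau)k\alpha n)$ with one real and $k-1$ auxiliary positions;
\item $\Po(\tau(k-1)\alpha n)$ with $k$ auxiliary positions.
\end{itemize}
Fix $y>0$. The energy of a state is $H_\gamma$ plus $y$ times the number of
constraints it violates. Let $\Phi(\tau)$ be the expected minimum energy, less
$\E\min_\gamma H_\gamma$.

Let $\Omega_r$ be the finite set of states with energy within $r$ of the
minimum. One more constraint raises the minimum by
\[
 \int_0^y\mathbf 1\{\text{every state of }\Omega_r\text{ violates it}\}\,dr .
\]
For $v\in\{+,-\}^{\Omega_r}$, let $P(v)$ and $Q(v)$ be the probabilities that a
fresh real position and a fresh auxiliary position, respectively, take the
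values $v$ on $\Omega_r$. A constraint with $h$ real positions is violated
throughout $\Omega_r$ with probability $\sum_vP(v)^hQ(v)^{k-h}$. Therefore
\[
 \Phi'(\tau)=\alpha n\,\E\int_0^y\sum_v
 \bigl[P(v)^k-kP(v)Q(v)^{k-1}+(k-1)Q(v)^k\bigr]\,dr\ \ge\ 0,
\]
by convexity of $x^k$ on $[0,\infty)$.

To evaluate the endpoints, draw a label from every input of our two experiments.
In the constraint experiment, let $e^{-Y_y}$ be the mean over labels of
$e^{-y\mathbf 1\{\text{violated}\}}$. In the variable experiment, let $N_\pm$
count the constraints whose $k-1$ labels are all $\pm$, and let $e^{-X_y}$ be
the mean over labels of $e^{-y\min(N_+,N_-)}$. At $\tau=0$ the variables can be
optimized separately, and at $\tau=1$ so can $\sigma$ and $\gamma$. The right
side of~\eqref{cascade} is additive over independent terms. Signs have no
effect, because $\Pi$ is swap-invariant. Hence
\[
 \Phi(0)=-\frac n\theta\,\E\ln\E_1e^{-\theta X_y},\qquad
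 \Phi(1)=y\,\E U'-\frac{(k-1)\alpha n}\theta\,\E\ln\E_1e^{-\theta Y_y},
\]
where $U'$ is the optimum for $\Po(\alpha n)$ constraints with independent real
positions. As $y\to\infty$, $X_y\uparrow X$ and $Y_y\uparrow Y$, and both limits
are integrable by~\eqref{L2} below. So for some large $y$, independent of $n$,
the inequality $\Phi(1)\ge\Phi(0)$ gives
$y\,\E U'\ge\frac12|\Sigma_{\alpha,\theta}(\Pi)|\,n$.

Adding or replacing a constraint changes the optimum by at most $1$. In
expectation only $O(1)$ constraints repeat a variable, so
$\E U_n(\alpha)=\E U'+O(\sqrt n)$. The bounded differences inequality completes
the proof.\qed

\section{The critical densities}

\subsection{Useful facts}\label{sec:facts}

Suppose two lists of messages have costs $X,X'$ and outputs $(a,b),(a',b')$.
Given that neither list produces both $+$ and $-$, their union does so with
probability $ab'+ba'$. So the union has cost
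\begin{equation}\label{merge}
 X+X'+L(ab'+ba').
\end{equation}
In particular, adding one constraint with inputs $w_1,\dots,w_{k-1}$ changes the
cost $X$ to
\begin{equation}\label{addone}
 X+Y(w_1,\dots,w_{k-1},w_{\rm out}).
\end{equation}

Put $\ell(w)=L(\max(a,b))$, so that $\E\ell\le2\E L(a)$. Then
$0\le Y\le\min_r\ell(w_r)\le\sqrt{\ell(w_1)\ell(w_2)}$. With~\eqref{addone} this
gives
\begin{equation}\label{L2}
 \E Y^2\le(\E\ell)^2,\qquad \E[X^2\mid N]\le N^2(\E\ell)^2 .
\end{equation}
Thus both complexities are finite and continuous in $\alpha$. The set
$\mathcal K_M$ of admissible laws with $\E L(a)\le M$ is weakly compact.
By~\eqref{L2}, $\Sigma_\alpha(\nu)$ is jointly continuous in $\alpha$ and
$\nu\in\mathcal K_M$. So is $T\nu$.

For $I=(i,j)$ with $i,j\ge0$ and $i+j\ge1$, write $w^I=a^ib^j$,
$\mu_I=\E w^I$ and $c_I=\binom{i+j}{i}/(i+j)$. Expanding the logarithm gives
\begin{equation}\label{series}
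 Y=\sum_Ic_I\,w_1^I\cdots w_k^I,\qquad \E Y=\sum_Ic_I\mu_I^k .
\end{equation}
Also put $e_r(\nu)=\E L(a_1\cdots a_r)=\sum_{j\ge1}(\E a^j)^r/j$. The output
satisfies $1-a_{\rm out}=P_a/Z\ge P_a$, so
\begin{equation}\label{e1}
 e_1(T\nu)\le d\,e_{k-1}(\nu).
\end{equation}
Hence $T$ preserves admissibility. It also preserves unbiasedness.

The next lemma and its proof are adapted from the $k$-SAT version in~\cite{AV1}.

\begin{lemma}\label{lem:descent}
If $\alpha>0$, $\nu$ is admissible and $T\nu\ne\nu$, then
$\Sigma_\alpha(T\nu)<\Sigma_\alpha(\nu)$.
\end{lemma}

\begin{proof}
Let the messages form a Poisson process of swap-invariant intensity $\omega$.
Write $S(\omega)$ for the mean cost and $o_I(\omega)$ for the moments of the
output. By~\eqref{merge},
\[
 S(\omega+\omega')=S(\omega)+S(\omega')+\sum_Ic_I\,o_I(\omega)o_I(\omega').
\]
Consequently
\[
 S(2\omega)+S(2\omega')-2S(\omega+\omega')
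 =\sum_Ic_I\bigl(o_I(\omega)-o_I(\omega')\bigr)^2\ge0,
\]
and $S$ is midpoint convex.

Now let $\omega,\omega'$ be the intensities arising from inputs of laws
$\nu,T\nu$, and let $\tilde\mu_I$ be the moments of $T\nu$. By midpoint
convexity, $S(\omega')-S(\omega)$ is at least the right derivative of
$S((1-t)\omega+t\omega')$ at $t=0$. That derivative is the expected sum of the
effects of replacing a single message. (Each effect is bounded by the sum of
$\ell$ over the old and new messages, which justifies differentiating.)
By~\eqref{addone} and~\eqref{series} it equals
$d\sum_Ic_I\tilde\mu_I(\tilde\mu_I^{k-1}-\mu_I^{k-1})$. Hence
\[
 \Sigma_\alpha(\nu)-\Sigma_\alpha(T\nu)\ge
 \alpha\sum_Ic_I\bigl[\tilde\mu_I^k-k\tilde\mu_I\mu_I^{k-1}+(k-1)\mu_I^k\bigr].
\]
This is positive unless all the moments agree, that is, unless $T\nu=\nu$.
\end{proof}

\subsection{Explicit bounds}

For an unbiased law, write a survey as $(\eta,\eta)$ with $0\le\eta\le\frac12$.
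A message is then $(p,p)$ with $p=\eta_1\cdots\eta_{k-1}$. Put
\[
 q(p)=\frac{1-2p}{1-p},\qquad \rho=\prod_{i\le N}q(p_i).
\]
Then $Z=(2-\rho)\prod_i(1-p_i)$ and $\eta_{\rm out}=(1-\rho)/(2-\rho)$, so
\begin{equation}\label{symsigma}
 \Sigma_\alpha(\nu)=\E\ln(2-\rho)-d\,\E L(p)
 +\tfrac{k-1}k\,d\,\E L(2\eta_1\cdots\eta_k).
\end{equation}
Define
\[
 W(m)=L(m^{k-1})-\tfrac{k-1}kL(2m^k),\qquad
 r_j(m,d)=\exp\bigl(-d\,[1-q(m^{k-1})^j]\bigr).
\]
If $\eta=m$ almost surely, then $\E\rho^j=r_j$, and the complexity is
\[
 \ln2-\sum_{j\ge1}\frac{r_j}{j2^j}-d\,W(m).
\]
For $k=3$ take $d=6.33$ and $m=0.425$. The first six terms of the sum exceed
$0.1361$, and $dW(m)>0.5576$. For $k=4$ take $d=19.64$ and $m=0.4738$. The first
four terms exceed $0.0499$, and $dW(m)>0.6437$. Since $\ln2<0.6932$, the
complexity is negative in both cases. By continuity in $\alpha$,
\begin{equation}\label{upper}
 \asym(k)<\abar_k\qquad(k=3,4).
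\end{equation}

\subsection{Existence of a critical fixed point}

A minimizing sequence of biased laws could concentrate near the surveys $(1,0)$
and $(0,1)$, where the costs are unbounded. There a not-all-equal constraint
behaves like two $k$-SAT clauses, and the following result rules this out.

\begin{theorem}[Achlioptas and Vorobyev]\label{thm:AV}
Let $s_k$ be the random $k$-SAT threshold. Let $\omega$ be a finite measure on
$(0,1)$ with $\int L\,d\omega<\infty$. Let $V$ and $V'$ be the products of $1-p$
over the points $p$ of two independent Poisson processes of intensity $\omega$.
Then
\[
 -\E\ln(V+V'-VV')\le(k-1)\,s_k^{-1/(k-1)}
 \sum_{j\ge1}\frac1j\Bigl(\frac2k\int p^j\,d\omega\Bigr)^{k/(k-1)} .
\]
Moreover $s_3>4.26$ and $s_4>9.93$.
\end{theorem}

The inequality is a rearrangement of \cite[Theorem~1.1]{AV2}, which also gives
$s_3$. The bound on $s_4$ combines the identification of $s_k$ with its SP value
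in~\cite{AV2} with \cite[Table~1]{AV1}. We use it through the inequalities
$2\abar_3<s_3$ and $2\abar_4<s_4$.

\thmpf{thm:attain}
Sufficiently sparse instances are w.h.p.\ satisfiable, so $\asp>0$ by
Theorem~\ref{thm:interp}. With~\eqref{upper} this proves the first assertion.

Let $\nu$ be a nontrivial fixed point at density $\alpha$. Hold $\nu$ fixed and
vary the density. By~\eqref{addone}, the derivative of the complexity at
$\alpha$ is $(k-1)\E Y-k\E Y<0$. So $\Sigma_\alpha(\nu)\le0$ implies
$\alpha\ge\asp$, and implies $\alpha\ge\asym$ if $\nu$ is unbiased. It remains
to construct fixed points at these two densities.

We begin with (ii). Suppose that $\asp\le\alpha\le\abar_k$ and
$\Sigma_\alpha(\nu)\le0$. Let $H_a$ be the sum of $L(\hat a_i)$ over the
messages with $\hat a_i>\frac12$, and define $H_b$ likewise. No message
contributes to both sums, so they are independent. Since $Z\ge\max(P_a,P_b)$,
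\[
 X\le\min(H_a,H_b)+N\ln2 .
\]
In Theorem~\ref{thm:AV}, let $\omega$ be $d$ times the law of
$a_1\cdots a_{k-1}$, restricted to $(0,1)$. We have
$V+V'-VV'\le2\max(V,V')$, and $-\ln V$ stochastically dominates $H_a$. So the
left side in that theorem is at least $\E\min(H_a,H_b)-\ln2$. The right side is
\[
 2(k-1)\alpha\,(2\alpha/s_k)^{1/(k-1)}e_k(\nu)
 \le2(k-1)\alpha\kappa\,e_k(\nu),
 \qquad \kappa=(2\abar_k/s_k)^{1/(k-1)}<1.
\]
Also $\E Y\ge2e_k(\nu)$, because $L(x+y)\ge L(x)+L(y)$. Therefore
\[
 0\ge\Sigma_\alpha(\nu)\ge2(k-1)\alpha(1-\kappa)\,e_k(\nu)-(d+1)\ln2 ,
\]
which bounds $e_k(\nu)$ by a constant depending only on $k$. By~\eqref{e1} and
H\"older's inequality,
\[
 e_1(T\nu)\le d\,e_1(\nu)^{1/(k-1)}e_k(\nu)^{(k-2)/(k-1)}
 \le K\,e_1(\nu)^{1/(k-1)}
\]
for a constant $K$. Choose $M>0$ with $KM^{1/(k-1)}\le M/2$. Then
$e_1(T\nu)\le\frac12\max(M,e_1(\nu))$.

Take densities $\alpha_h\le\abar_k$ tending to $\asp$, each admitting a law of
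negative complexity. Iterating $T$ keeps the complexity negative, by
Lemma~\ref{lem:descent}, and eventually brings the law into $\mathcal K_M$. Let
$\nu_h$ minimize $\Sigma_{\alpha_h}$ on $\mathcal K_M$. Its complexity is
negative, so it is nontrivial and $T\nu_h\in\mathcal K_M$. By
Lemma~\ref{lem:descent} it is a fixed point. Now~\eqref{e1} gives
\[
 e_1(\nu_h)\le d\,e_{k-1}(\nu_h)\le d\,(\E a)^{k-2}e_1(\nu_h),
\]
so $(\E a)^{k-2}\ge1/d$. Any subsequential limit of $\nu_h$ is therefore a
nontrivial fixed point at $\asp$, of nonpositive complexity.

For (i), the unbiased laws already form a compact set preserved by $T$. Repeat
the last paragraph with this set in place of $\mathcal K_M$, and with $\asym$ in
place of $\asp$.\qed

\section{Unbiased fixed points}

Throughout this section $k\in\{3,4\}$, $d\le k\abar_k$, and $\nu$ is a
nontrivial unbiased fixed point with $\Sigma_\alpha(\nu)\le0$. Write
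$m_j=\E\eta^j$ and $m=m_1>0$.

\subsection{Two inequalities}

The sign of the complexity bounds $d$ from below in terms of $m$. The
fixed-point equation bounds $m$ from below in terms of $d$. Put
\[
 D(x)=\frac{L(x)}{W(x)},\qquad
 F(x,d)=\frac12-\sum_{j\ge1}\frac{r_j(x,d)}{2^{j+1}}
 \qquad(0<x\le\tfrac12).
\]
Then $F(x,d)$ is the mean of
\[
 \eta_{x,d}=\frac{1-q(x^{k-1})^N}{2-q(x^{k-1})^N},\qquad N\sim\Po(d),
\]
which is stochastically increasing in $x$ and in $d$.

\begin{lemma}\label{lem:shape}
The function $W$ is positive on $(0,\frac12]$. For every $\delta\ge0$, the
function $G_\delta(x)=(L(x)-\delta W(x))/x^{k-2}$ is convex there, so the
sublevel sets of $D$ are intervals. For $d\ge2$, $F(x,d)$ is a concave function
of $p=x^{k-1}$.
\end{lemma}

\begin{proof}
Termwise differentiation bounds the second derivative of $W(x)/x^{k-2}$ above by
\[
 3x+13x^3-\tfrac83-\tfrac{80}3x^3\quad(k=3),\qquad -3+6x^2+1\quad(k=4).
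\]
Both are negative. So $W(x)/x^{k-2}$ is concave. It vanishes at $0$ and is
positive at $\frac12$, hence positive between. The series for $L(x)/x^{k-2}$ is
termwise convex, so $G_\delta$ is convex.

For the last assertion put $s=p/(1-p)\le\frac13$ and $g=j(1-s)^{j-1}$. With
primes denoting derivatives in $p$,
\[
 r_j''=d\,r_j\,g\Bigl[\Bigl(dg+\frac{j-1}{1-s}\Bigr)(s')^2-s''\Bigr].
\]
Here $s''\le2(s')^2$. Also $dg+j-1\ge2$, since $g\ge1$ for $j\le2$. So each
$r_j$ is convex in $p$.
\end{proof}

\begin{lemma}\label{lem:jensen}
We have $d\ge D(m)$. For every convex nondecreasing $\varphi$ on $[0,\frac12]$,
we have $\E\varphi(\eta)\ge\E\varphi(\eta_{m,d})$. In particular $m\ge F(m,d)$.
\end{lemma}

\begin{proof}
Since $\ln(2-\rho)=L(\eta_{\rm out})$, at a fixed point \eqref{symsigma} becomes
\[
 \Sigma_\alpha(\nu)=\sum_{j\ge1}\frac{h_j(m_j)}j,\qquad
 h_j(x)=x-dx^{k-1}+\tfrac{k-1}k\,d\,2^jx^k .
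\]
For $j\ge2$, the derivative $h_j'(x)=1-d(k-1)x^{k-2}(1-2^jx)$ is at least
$1-d/8$ if $k=3$, and at least $1-d/36$ if $k=4$. Both are positive. As
$m_j\ge m^j$, with equality for $j=1$,
\[
 0\ge\Sigma_\alpha(\nu)\ge\sum_jh_j(m^j)/j=L(m)-dW(m).
\]

Next, adding the message $(p,p)$ to a list with output $\eta$ gives the output
\[
 \eta+\frac{(1-\eta)(1-2\eta)\,p}{1-2\eta p},
\]
which is convex in $p$. So $\varphi(\eta_{\rm out})$ is convex in each message.
By Jensen's inequality, replacing the messages one at a time by their mean
$m^{k-1}$ cannot increase its expectation.
\end{proof}

\subsection{Locating the fixed point}

\begin{lemma}\label{lem:locate}
If $k=3$, then $m\ge0.415$ and $d\ge6.22$. If $k=4$, then $m\ge0.4738$ and
$d\ge19.58$.
\end{lemma}

\begin{table}[htbp]
\centering
\begin{tabular}{l|cccccccc}
\multicolumn{9}{l}{$k=3$}\\ \hline
$x_i$ &0.28&0.33&0.36&0.39&0.405&0.41&0.413&0.415\\
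$D(x_i)$ &6.352&6.107&6.072&6.117&6.172&6.195&6.210&6.221\\
$d_i$ &6.1&6&6&6&6.11&6.17&6.19&6.21\\
$F(x_i,d_i)>$ &0.2820&0.3352&0.3647&0.3911&0.4055&0.4106&0.4132&0.4151\\ \hline
\end{tabular}

\bigskip
\begin{tabular}{l|ccccccc}
\multicolumn{8}{l}{$k=4$}\\ \hline
$x_i$ &0.37&0.40&0.43&0.46&0.47&0.473&0.4738\\
$D(x_i)$ &19.80&19.11&18.90&19.22&19.47&19.56&19.58\\
$d_i$ &18.5&18.5&18.5&18.5&19.22&19.47&19.56\\
$F(x_i,d_i)>$ &0.3836&0.4163&0.4425&0.4627&0.4709&0.4732&0.4739\\ \hline
\end{tabular}
\caption{Values of $D$ are rounded down. The bounds on $F$ follow from eight
terms of its series; since $r_j$ decreases in $j$, the remainder is at most
$2^{-9}r_8$.}\label{tab}
\end{table}

\begin{proof}
We use Table~\ref{tab}. Let $x_*$ be its third point, which is $0.36$ or $0.43$
and has the smallest tabulated value of $D$. Since the sublevel sets of $D$ are
intervals,
\begin{equation}\label{unimodal}
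 D(x)\ge D(x_i)\quad\text{whenever }x\le x_i<x_*\text{ or }x\ge x_i>x_* .
\end{equation}
Now $D(m)\le d\le k\abar_k<D(x_1)$, so $m>x_1$.

We next check that $D\ge d_i$ on each interval of the table having $x_i$ as an
endpoint. Outside $[x_2,x_4]$ this follows from~\eqref{unimodal}. The points
$x_2,x_3,x_4$ are equally spaced. To four decimals, the values there of $G_6$
for $k=3$ are $0.0213$, $0.0147$, $0.0243$. Those of $G_{18.5}$ for $k=4$ are
$0.1029$, $0.0659$, $0.1105$. By convexity, each function is at least
$2G(x_3)-\max(G(x_2),G(x_4))>0$ on $[x_2,x_4]$. So on that interval $D>6$ and
$D>18.5$, respectively.

Suppose that $m\in[x_i,x_{i+1}]$. Then $d\ge D(m)\ge\max(d_i,d_{i+1})$. Write
\[
 m^{k-1}=(1-t)x_i^{k-1}+t\,x_{i+1}^{k-1},\qquad
 \bar m=(1-t)x_i+t\,x_{i+1},\qquad \Delta=x_{i+1}-x_i .
\]
The second derivative of $x^{k-1}$ on $[0,\frac12]$ is at most $k-1$. Hence
$m^{k-1}-\bar m^{k-1}\le(k-1)\Delta^2/8$, and
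\[
 m-\bar m\le\frac{\Delta^2}{8x_1^{k-2}}\le\frac{k-2}2\,\Delta^2 .
\]
The table shows that $F(x_j,d_j)-x_j>\frac{k-2}2\Delta^2$ for both $j=i$ and
$j=i+1$. By the concavity in Lemma~\ref{lem:shape},
\[
 F(m,d)\ge(1-t)F(x_i,d_i)+tF(x_{i+1},d_{i+1})
 >\bar m+\frac{k-2}2\,\Delta^2\ge m .
\]
This contradicts Lemma~\ref{lem:jensen}. So $m$ exceeds the last point of the
table, and the bound on $d$ follows from~\eqref{unimodal}.
\end{proof}

\subsection{The effect of a small bias}

Let $\xi$ be a product of $k-2$ independent copies of $\eta$, and put
\[
 u=\frac{\xi}{1-\xi/2}\le\frac23,\qquad
 A=d\,\E u^2,\qquad B=d\,\E\bigl[u^2(1-u/2)\bigr].
\]
The next lemma turns an instability of the kind studied in~\cite{MR,GDSZ} into a
decrease of the complexity.

\begin{lemma}\label{lem:second}
If $(k-1)A>\bigl(2-(B/A)^2\,\E\rho\bigr)^2$, then
$\Sigma_\alpha(\nu')<\Sigma_\alpha(\nu)$ for some admissible $\nu'$.
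\end{lemma}

\begin{proof}
Let $J=[\frac12-\delta,\frac12]$ with $0<\delta<\frac14$. Since $\nu$ is a
nontrivial fixed point and $N$ is unbounded, $\nu(J)>0$. Let $\nu_\varepsilon$
be the law of $(\eta+\varepsilon\chi,\eta-\varepsilon\chi)$, where $\chi$ is a
fair sign if $\eta\in J$ and is $0$ otherwise. This law is admissible for
$\varepsilon<\frac14$.

Condition on $N$ and on the values $\eta_i$ of the inputs. Each of $e^{-X}$ and
$e^{-Y}$ is affine in each $\varepsilon\chi_i$, and is unchanged when all the
$\chi_i$ are negated. Its ratio to its value at $\varepsilon=0$ therefore has
the form
\[
 1+\varepsilon^2\sum_{i<j}z_{ij}\chi_i\chi_j
  +\varepsilon^4\sum_{i<j<h<l}z_{ijhl}\chi_i\chi_j\chi_h\chi_l+\cdots.
\]
This has mean $1$ over the signs. So the mean increase in cost is nonnegative,
and equals
\[
 \frac{\varepsilon^4}2\sum_{i<j}z_{ij}^2\,\mathbf 1\{\eta_i,\eta_j\in J\}
 +O(\varepsilon^6).
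\]
For $Y$ the error is uniform. For $X$ we need only a lower bound, which Fatou's
lemma supplies. Below, $\eta$ and $\eta'$ have law $\nu$ conditioned on $J$,
$\xi'$ is a copy of $\xi$, and $\eta,\eta',\xi,\xi',\rho$ are independent.

For a pair of inputs of the constraint experiment,
$z=-2\xi/(1-2\eta\eta'\xi)$. By~\eqref{addone} and $T\nu=\nu$, a pair of inputs
in the same constraint of the variable experiment has a coefficient with the
same law. The net weight of these pairs in $-\Sigma_\alpha$ is
\[
 d\binom{k-1}2-(k-1)\alpha\binom k2=-\frac{d(k-1)}2 .
\]
The pairs in different constraints have total weight $d^2(k-1)^2/2$, and the
remaining messages again form a $\Po(d)$ list. Biasing the two inputs leaves
$P_*$ unchanged. Expanding $P_a+P_b$ gives
\[
 z=\frac{2vv'}{2-\rho\,q(\eta\xi)\,q(\eta'\xi')},\qquad
 v=\frac{\xi}{1-\eta\xi},\quad v'=\frac{\xi'}{1-\eta'\xi'} .
\]
Thus $\liminf_{\varepsilon\to0}\varepsilon^{-4}
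\bigl(\Sigma_\alpha(\nu)-\Sigma_\alpha(\nu_\varepsilon)\bigr)$ is at least
$d(k-1)\nu(J)^2$ times
\begin{equation}\label{bracket}
 (k-1)d\;\E\frac{v^2v'^2}{\bigl(2-\rho\,q(\eta\xi)\,q(\eta'\xi')\bigr)^2}
 -\E\frac{\xi^2}{(1-2\eta\eta'\xi)^2}.
\end{equation}
As $\delta\to0$ we have $\eta,\eta'\to\frac12$, so $v\to u$ and
$q(\eta\xi)\to1-u/2$. Hence \eqref{bracket} tends to
\[
 (k-1)d\;\E\frac{u^2u'^2}{\bigl(2-\rho(1-u/2)(1-u'/2)\bigr)^2}-\E u^2
 \ \ge\ \E u^2\left[\frac{(k-1)A}{\bigl(2-(B/A)^2\,\E\rho\bigr)^2}-1\right].
\]
The inequality is Jensen's, for the convex function $(2-x)^{-2}$ and the law
reweighted by $u^2u'^2$. The right side is positive by hypothesis. Choose
$\delta$ small, and then $\varepsilon$ small.
\end{proof}

\thmpf{thm:unbiased}
We verify the hypothesis of Lemma~\ref{lem:second}. We first show that
\begin{equation}\label{ABc}
 A\ge A_0,\qquad B\ge B_0,\qquad \E\rho\ge e^{-cA},
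\end{equation}
where $(A_0,B_0,c)$ is $(1.77,\,1.28,\,0.8)$ for $k=3$ and
$(1.25,\,1.09,\,1.91)$ for $k=4$. Note that
$\E\rho=\exp(-d\,\E[p/(1-p)])$. Note also that $u^2$ and $u^2(1-u/2)$ are convex
and increasing in $u\in[0,\frac23]$, and hence in $\xi$.

\emph{Case $k=3$.} Here $\xi=\eta$. By Lemmas~\ref{lem:jensen}
and~\ref{lem:locate}, we obtain lower bounds by replacing $\eta$ with
$\eta_{0.415,\,6.22}$, for which
\[
 u=\frac{2(1-q^N)}{3-q^N},\qquad q=q(0.415^2)=0.79194\ldots,\qquad
 N\sim\Po(6.22).
\]
Replacing $N$ by $\min(N,12)$ and summing gives $\E u^2>0.286$ and
$\E[u^2(1-u/2)]>0.207$. As $d\ge6.22$, the first two bounds in~\eqref{ABc}
follow. For the third,
\[
 \E\frac p{1-p}=\sum_{j\ge1}m_j^2\le\sum_{j\ge1}m_{2j}\le m_2+\tfrac43m_4 .
\]
We have $m_{j+1}\ge m\,m_j\ge\frac25m_j$ and $m_3\ge2m_4$, and so
$m_3\ge\frac14m_2+\frac34m_4$. Therefore
\[
 \E u^2\ge m_2+m_3+\tfrac34m_4+\tfrac12m_5
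 \ge\tfrac54m_2+\tfrac{17}{10}m_4\ge\tfrac54\,\E\frac p{1-p}.
\]

\emph{Case $k=4$.} Here $\E\xi=m^2\ge0.4738^2$. Jensen's inequality gives
$\E u^2>0.0639$ and $\E[u^2(1-u/2)]>0.0558$. As $d\ge19.58$, the first two
bounds follow. Since $p\le\frac18$, we have $\E[p/(1-p)]\le\frac87m^3$. Also
$\E u^2\ge m^4/(1-m^2/2)^2$. The ratio of these two bounds is
$\frac87(1-m^2/2)^2/m$, which decreases in $m$ and is below $1.91$ at
$m=0.4738$. This proves~\eqref{ABc}.

It now suffices to show that $\Lambda(A)>1$, where
\[
 \Lambda(x)=\frac{(k-1)x}{(2-z)^2},\qquad z=e^{-cx}B_0^2/x^2 .
\]
For $x\ge A_0$ we have $cx\ge1.4$ and $z\le e^{-cx}$. So $z<0.25$ and
$z(2+cx)<0.84$, and
\[
 \frac{x\Lambda'(x)}{\Lambda(x)}=1-\frac{2z(2+cx)}{2-z}>0 .
\]
Thus $\Lambda(A)\ge\Lambda(A_0)$. Finally, $\Lambda(A_0)>3.54/3.51>1$ for $k=3$,
and $\Lambda(A_0)>3.75/3.73>1$ for $k=4$.\qed

\section{Biased fixed points}

In this section $k\ge3$ is arbitrary and $\nu$ is a biased fixed point. We
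separate the randomness of a survey into the part determined by the underlying
tree and the rest, as in the study of endogeny by Aldous and
Bandyopadhyay~\cite{AB}. The rest is then moved to a level of its own. The
conclusion is analogous to the theorem of Auffinger and Chen~\cite{AC} that a
Parisi measure with no external field has $0$ in its support.

\subsection{The two-level law}

\begin{lemma}\label{lem:Pi}
There is a two-level law $\Pi$ with mean $\nu$ such that
\begin{itemize}
\item[(a)] almost every $\pi$ is swap-invariant;
\item[(b)] in the variable experiment, the conditional law of the output, given
$N$ and the laws $\pi$ of the inputs, has distribution $\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the Galton--Watson tree in which each variable has $\Po(d)$ constraints,
each with $k-1$ child variables. Put independent surveys of law $\nu$ on the
variables at depth $h$, and compute outputs up to the root. Let $\pi_h$ be the
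law of the root's survey, given the tree.

Since $T\nu=\nu$, each moment of $\pi_h$ is a bounded martingale in $h$. So
$\pi_h$ converges weakly, almost surely, to a law $\pi$ with $\E\pi=\nu$. In
particular $\pi$ gives no mass to $(1,0)$ or $(0,1)$. Let $\Pi$ be the
distribution of $\pi$. Swapping all the surveys at depth $h$ swaps the survey at
the root, which gives (a). The law $\pi_{h+1}$ is the law of the output when the
inputs are drawn from the laws $\pi_h$ of the root's subtrees. The output is
continuous in the inputs, so letting $h\to\infty$ gives (b).
\end{proof}

\subsection{A variance inequality}

\begin{lemma}\label{lem:var}
For this $\Pi$, we have $\E\Var_1X<(k-1)\alpha\,\E\Var_1Y$.
\end{lemma}

\begin{proof}
For $0\le\tau\le1$, run each experiment twice, with the same $N$ and the same
laws $\pi$. Independently at each input, the two surveys $w,w'$ are a single
draw from $\pi$ with probability $\tau$, and are otherwise independent draws.
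Put
\[
 f(\tau)=\E XX'-(k-1)\alpha\,\E YY' .
\]
Then $f(1)-f(0)=\E\Var_1X-(k-1)\alpha\,\E\Var_1Y$. We show that $f'(\tau)<0$ for
$0<\tau<1$.

Define matrices, indexed by exponents $I,J$, by
\[
 R_\tau(I,J)=\E\bigl[w^I(w')^J\bigr],\qquad
 \tilde R_\tau(I,J)=\E\bigl[w_{\rm out}^I(w'_{\rm out})^J\bigr].
\]
Put $C=R_1-R_0$ and $K_\tau=R_\tau-\tilde R_\tau$. The matrix
$R_\tau=(1-\tau)R_0+\tau R_1$ is positive semidefinite and has nonnegative
entries.

Given $N$, the mean of $XX'$ is a polynomial in $\tau$, and~\eqref{L2} allows us
to differentiate before averaging over $N$. The derivative is a sum over the
inputs. In each term, the joint law of one input's two surveys is replaced by
the difference between their joint laws at $\tau=1$ and at $\tau=0$. This signed
measure has zero marginals, so it annihilates any function that does not depend
on both surveys. Use~\eqref{addone} to split off from $X$ and $X'$ the
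constraint containing that input. Only the product of the two $Y$ terms
survives. The other constraints again form a $\Po(d)$ list, so
by~\eqref{series},
\[
 \frac{\partial}{\partial\tau}\E XX'
 =d(k-1)\sum_{I,J}c_Ic_J\,C(I,J)\,R_\tau(I,J)^{k-2}\,\tilde R_\tau(I,J).
\]
Also $\E YY'=\sum_{I,J}c_Ic_JR_\tau(I,J)^k$. Hence
\begin{equation}\label{fprime}
 f'(\tau)=-d(k-1)\sum_{I,J}c_Ic_J\,C(I,J)\,R_\tau(I,J)^{k-2}\,K_\tau(I,J).
\end{equation}
These series converge absolutely, as do those below. Indeed, on expanding $C$
and $K_\tau$ as differences, each part is the mean of $YY'$ under some coupling
of two constraint experiments, and so is at most $\E Y^2$.

Let $g$ be a finite linear combination of the monomials $w^I$. Given $N$ and the
laws $\pi$, the inputs are independent. Let
$g(w_{\rm out})=\sum_Sg_S$ be the orthogonal (Hoeffding) decomposition over sets
$S$ of inputs. The quadratic form of $\tilde R_\tau$ at $g$ is
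$\sum_S\tau^{|S|}\E_1g_S^2$, averaged over $N$ and the laws $\pi$. By
Lemma~\ref{lem:Pi}(b), $\tilde R_0=R_0$ and $\tilde R_1=R_1$. So the quadratic
forms of $C$ and $K_\tau$ at $g$ are, respectively,
\begin{equation}\label{forms}
 \E\sum_{S\ne\emptyset}\E_1g_S^2\qquad\text{and}\qquad
 \E\sum_{S\ne\emptyset}(\tau-\tau^{|S|})\,\E_1g_S^2 .
\end{equation}
Thus $K_\tau$ and $C-K_\tau$ are positive semidefinite. By the Schur product
theorem, replacing $C$ with $K_\tau$ cannot increase the sum in~\eqref{fprime}.
After this replacement every term is nonnegative. Keeping only the term
$I=J=(1,0)$, we obtain
\[
 f'(\tau)\le-d(k-1)\,K_\tau(I,I)^2\,R_\tau(I,I)^{k-2}.
\]

Here $R_\tau(I,I)\ge(\E a)^2>0$. To bound $K_\tau(I,I)$, take $g(w)=a$
in~\eqref{forms} and keep only the event $N=1$. On this event
$a_{\rm out}=b_1\cdots b_{k-1}$, whose component on the set of all $k-1$ inputs
is $\prod_r(b_r-\E_1b_r)$. So
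\[
 K_\tau(I,I)\ge d\,e^{-d}\,(\tau-\tau^{k-1})\,(\E\Var_1b)^{k-1}.
\]
By Lemma~\ref{lem:Pi}(a), given $\pi$, the difference $a-b$ has mean zero and is
uncorrelated with $a+b$. Hence $\E\Var_1b\ge\frac14\E(a-b)^2$, which is positive
because $\nu$ is biased.
\end{proof}

\thmpf{thm:biased}
Let $V$ be either $X$ or $Y$. As $\theta\downarrow0$,
\[
 \theta^{-2}\bigl(\ln\E_1e^{-\theta V}+\theta\,\E_1V\bigr)
 \longrightarrow\tfrac12\Var_1V .
\]
Since $V\ge0$, the left side lies between $0$ and $\frac12\E_1V^2$.
By~\eqref{L2} and dominated convergence,
\[
 \Sigma_{\alpha,\theta}(\Pi)=\Sigma_\alpha(\nu)
 +\frac\theta2\bigl(\E\Var_1X-(k-1)\alpha\,\E\Var_1Y\bigr)+o(\theta).
\]
The coefficient of $\theta$ is negative by Lemma~\ref{lem:var}.\qed

\section{Conclusions and open problems}

For $k=3$ and $k=4$, in both random NAE-$k$-SAT and random hypergraph
2-coloring, we have shown that
\[
 \text{threshold}\ <\ \asp(k)\ <\ \asym(k).
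\]
So the exactness of survey propagation for random $k$-SAT does not extend to
these two closely related problems.

We have not determined the true thresholds, and we give no explicit size for
either gap. The main open question is whether any finite number of levels of
replica symmetry breaking is enough. Our one-level laws are those of survey
propagation, in which a variable is either forced or free. We have not examined
the wider class of one-step trials with fields of finite strength, as defined
for $k$-SAT in~\cite{Pan}.

For $k\ge5$ it is natural to expect the threshold to equal $\asym(k)$.
Theorem~\ref{thm:biased} holds for every $k$, and shows that only an unbiased
fixed point can locate the threshold. It would be interesting to know whether
the method of~\cite{AV2} gives the matching lower bound for all $k\ge5$.

\end{document}
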